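\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\Pe}{\Psi^{*}}
\newcommand{\Px}{\Psi^{\rm ex}}
\newcommand{\eps}{\varepsilon}
\newcommand{\LL}{\mathcal{L}}

\begin{document}

\title{\textbf{Thermodynamic Postprocessing, Multi-Peak Models and the Second Law for All Entropies}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A method is presented which turns an arbitrary ansatz for the Fokker--Planck equation into a positive model that obeys the second law for all convex entropies at once. The thermodynamic projector does this for one entropy, and no linear projector can do it for all. The method adds one scalar variable, needs no transversality condition, and carries a guaranteed error bound.

The method is applied to the FENE dumbbell with its true nonlinear force. For smooth flows started from rest it gives closures of arbitrarily high order, uniformly in time. For strong elongation it gives an $N$-peak model of the whole coil--stretch transition with error $O(N^{-1}\ln^2N+(N+\ln b)/\sqrt b)$, where $b$ is the extensibility parameter.
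\end{abstract}

\tableofcontents

\section{Introduction}

A closure replaces a kinetic equation by equations for finitely many macroscopic variables. Gorban, Gorban and Karlin \cite{GGK} named three typical failures of closures. Stated as requirements, they are:

1) the reduced model must obey the second law;

2) its error must be under control;

3) it must be possible to refine the model to any prescribed accuracy.

We consider these requirements for the Fokker--Planck equation (FPE)
\begin{equation}\label{FPE}
\partial_t\Psi=J\Psi=\nabla\cdot\left(\Pe D\,\nabla\frac{\Psi}{\Pe}-v\Psi\right),
\end{equation}
where $\Pe\propto e^{-U}$ is the equilibrium, $D$ is the diffusion matrix, and $v(t,q)$ is the drift imposed by the flow.

The quasiequilibrium closure meets the first requirement for the entropy which it maximizes.\footnote{The maximum entropy principle is due to Gibbs and Jaynes \cite{Jaynes}; its use for polymer closures is developed in \cite{IKO}. Csisz\'ar \cite{Cs} and Morimoto \cite{Mo} found that a Markov process has a Lyapunov function for every convex function of one variable. The order defined by all of them together was studied in \cite{GGJ}. Under moment constraints different entropies have different maximizers in general, and the resulting set is described in \cite{Maxallent}.}
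The thermodynamic projector \cite{GK92,GGK} extends this property to almost any ansatz. It is the only smooth field of projectors that keeps a given entropy as a Lyapunov function for all dissipative systems \cite{GK04}.

Three limitations remain. The projector serves one entropy, while the FPE has infinitely many. It is singular where the ansatz is tangent to a level of this entropy away from equilibrium \cite{GK04}. Finally, it comes without an error bound: the postprocessing in \cite{GGK} rests on linearization, and the two-peak calculation there is a local stability analysis of the pre-averaged (FENE-P) force. This leaves two questions:
\begin{itemize}
\item Can an arbitrary ansatz be made consistent with all the entropies simultaneously?
\item Can this be done with a guaranteed error, and without a limit on the order of accuracy?
\end{itemize}

Both answers are positive (Theorem~1). We surround the approximate solution by a ball in total variation whose radius is driven by the invariance defect. The state of the model is the point of this ball where all the entropies attain their maxima. For the FENE dumbbell we then prove convergence of arbitrary order, uniformly in time (Theorem~2). We also prove that a multi-peak model follows the coil--stretch transition of long molecules, with a number of peaks that does not grow with their extensibility (Theorem~3).

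The existence of a common maximizer in such a ball is known. It is the censored likelihood ratio of Huber \cite{Huber,HS}, and the flattest state of \cite{HOS,MNW}; a general finite-dimensional statement is given by Gour \cite{Gour}. Error bounds by the integrated defect are also classical. We use in addition a weak relaxation term of the BGK type \cite{BGK}, which plays a role similar to the scaling limiter of \cite{ZS}. The new element is the dynamics of the common maximizer: with the radius defined by (\ref{delta}) it satisfies every entropy balance of the FPE as an inequality, including the work of the flow.

The closest results on discretization are the following. One entropy inequality can be enforced by a correction term \cite{Abgrall}, and a finite list of them by a limiter \cite{CWY}. Monotone schemes dissipate all convex entropies; for the FPE such schemes of second and fourth order, under conditions on the mesh and the time step, are given in \cite{LGZ}. For the FENE equation there are positive entropy-satisfying finite volume schemes \cite{LY}, and spectral methods \cite{KS,SY,FSY} whose solutions need not be positive. We know of no earlier method that makes an arbitrary ansatz consistent with all entropies and has a guaranteed error.

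\section{Entropy balances for the Fokker--Planck equation with flow}

Let $\Omega\subset\mathbb R^d$ be open and connected, let $\Pe\in C^1(\Omega)$ be a positive probability density, and let $D(q)$ be symmetric and positive semidefinite. There is no flux through $\partial\Omega$. We assume that (\ref{FPE}) is solved by a strongly continuous evolution family $T(t,s)$ of linear operators in $L^1(\Omega)$ which preserve positivity and mass. The exact solution with the initial probability density $\Psi_0$ is $\Px(t)=T(t,0)\Psi_0$.

Distances are measured in total variation, $\|g\|=\frac12\int|g|\,dq$. If $\int g=0$, then
\begin{equation}\label{osc}
\left|\int\varphi g\right|\le(\sup\varphi-\inf\varphi)\,\|g\|.
\end{equation}
Let $c(t,s)\le1$ be the norm of $T(t,s)$ on functions with zero integral.

For a convex function $h\in C^2(0,\infty)$, extended to zero by its limit, and for $\Psi=\Pe w$ we define
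\[
H_h(\Psi)=\int\Pe h(w),\qquad
I_h(\Psi)=\int\Pe h''(w)\,\nabla w\cdot D\nabla w,
\]
\[
W_h(\Psi)=\int\Psi\, h''(w)\,v\cdot\nabla w.
\]
Here $-H_h$ is the entropy, $I_h\ge0$ is its production, and $W_h$ is the contribution of the flow. Regular solutions of the FPE satisfy $dH_h/dt=-I_h+W_h$. For $h=w\ln w$ and $v=\kappa q$ this is the free energy balance, and $W_h=\kappa:\tau$, where $\tau=\int\Psi(\nabla U\otimes q-1)$ is the polymer stress.

We call a model {\it completely consistent} if its states are probability densities and
\begin{equation}\label{law}
\frac{d}{dt}H_h(\Psi)\le-I_h(\Psi)+W_h(\Psi)\qquad\mbox{for every }h.
\end{equation}
In the absence of flow, every $H_h$ is then a Lyapunov function of the model. Any inequality $I_h\ge\gamma H_h$, such as the logarithmic Sobolev inequality, gives the model the same decay rate $\gamma$ as it gives the FPE.

An ansatz, together with any rule for moving along it, produces a curve $f(t)=\Pe u(t)$ in $L^1$ with $\int f=1$. The function $f$ may change sign. The curve may jump at finitely many moments of each bounded time interval, for example when a peak is split. Between the jumps $f$ is the integral of $\dot f$, and both $\dot f$ and $Jf$ are integrable in $(t,q)$ over bounded time intervals.

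We call such a curve {\it admissible} if it lies in the domain of the equation in the following sense. First, for almost all $t$ we have $u\in H^1_{\rm loc}$, and Green's formula
\begin{equation}\label{green}
\int\varphi(u)\,Jf=-\int\Pe\,\nabla\varphi(u)\cdot D\nabla u+\int f\,v\cdot\nabla\varphi(u)
\end{equation}
holds for every Lipschitz function $\varphi$ that is constant near $+\infty$ and near $-\infty$. Second, Duhamel's formula holds between the jumps:
\begin{equation}\label{duh}
f(t)=T(t,s)f(s)+\int_s^tT(t,t')(\dot f-Jf)(t')\,dt'.
\end{equation}
These conditions are verified for the FENE model in Section~\ref{fene}.

\section{The obstacle to the use of linear projectors}

Consider a state $\Psi=\Pe w$, where $w\in C^1$ is not constant and lies between two positive constants. Suppose that $J\Psi\in L^1$ and (\ref{green}) holds. For a projected equation $\dot\Psi=PJ\Psi$, condition (\ref{law}) reads
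\begin{equation}\label{lin}
\int h'(w)\,(PJ\Psi-J\Psi)\le0 .
\end{equation}
Let $P$ be linear and of finite rank $n$. It may depend on $\Psi$, but not on the drift, as is the case for the thermodynamic projector.

Suppose that (\ref{lin}) holds for $h=w^2,\dots,w^{n+2}$ and for all smooth compactly supported $v$. Put $g_v=\nabla\cdot(v\Psi)$. Replacing $v$ by $sv$ and letting $s\to\pm\infty$, we get $\int w^k(Pg_v-g_v)=0$ for $k=1,\dots,n+1$.

Some nontrivial combination $p(w)=\sum_{k=1}^{n+1}c_kw^k$ annihilates the range of $P$. For this combination $0=\int p(w)g_v=-\int\Psi v\cdot\nabla p(w)$ for all $v$. Hence $p(w)$ is constant in $\Omega$. This is impossible, because the values of $w$ fill an interval. We have obtained the following statement.

\medskip\noindent{\bf Proposition.} {\it At such a state, every linear projector of rank $n$ violates (\ref{law}) for some smooth drift and at least one of the functions $h=w^2,\dots,w^{n+2}$.}
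\medskip

A construction that serves all entropies and all drifts must therefore depend nonlinearly on the vector field.

\section{Quasiequilibrium for all entropies at once}

Fix $f=\Pe u\in L^1$ with $\int f=1$, and a number $\delta>0$. We look for a quasiequilibrium under an inequality constraint:
\begin{equation}\label{maxent}
H_h(\Psi)\to\min,\qquad\Psi\ge0,\qquad\int\Psi=1,\qquad\|\Psi-f\|\le\delta.
\end{equation}
If $\delta<\|f-\Pe\|$, we define two levels $a_-<1<a_+$ by
\begin{equation}\label{levels}
\int(f-a_+\Pe)_+=\delta,\qquad\int(a_-\Pe-f)_+=\delta.
\end{equation}
Both integrals equal $\|f-\Pe\|$ at level $1$. They are continuous in the level, strictly monotone while positive, and tend to zero as $a_\pm\to\pm\infty$. So the levels exist and are unique. If $\delta\ge\|f-\Pe\|$, we put $a_\pm=1$. In both cases let
\begin{equation}\label{clip}
w=\min\{a_+,\max\{a_-,u\}\},\qquad\Psi=C_\delta f=\Pe w.
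\end{equation}
This operation removes equal masses from the top of $u$ and adds them at its bottom. Thus $\int\Psi=1$ and $\|\Psi-f\|\le\delta$. The first case of (\ref{levels}) also gives $\delta\le(a_-)_++\int(-f)_+$. Hence, in both cases,
\begin{equation}\label{low}
a_-\ge\min\left\{1,\ \delta-\int(-f)_+\right\}\quad\mbox{whenever}\quad\delta>\int(-f)_+.
\end{equation}

Assume this last inequality, so that $a_->0$. Put $\omega_h=h'(a_+)-h'(a_-)\ge0$. The function $h'(w)$ takes its values in $[h'(a_-),h'(a_+)]$. It equals $h'(a_+)$ where $f>\Psi$ and $h'(a_-)$ where $f<\Psi$. Therefore
\begin{equation}\label{sat}
\int h'(w)(f-\Psi)=\omega_h\delta.
\end{equation}
(If $a_\pm=1$, both sides are zero.)

Let $g$ be a probability density, and let $\|g-\tilde f\|\le\tilde\delta$, where $\int\tilde f=1$. By convexity, $H_h(g)\ge H_h(\Psi)+\int h'(w)(g-\Psi)$. We write $g-\Psi=(g-\tilde f)+(\tilde f-f)+(f-\Psi)$, and apply (\ref{osc}) to the first term and (\ref{sat}) to the third. This gives
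\begin{equation}\label{sub}
H_h(g)\ge H_h(\Psi)+\int h'(w)(\tilde f-f)-\omega_h(\tilde\delta-\delta).
\end{equation}
With $\tilde f=f$ and $\tilde\delta=\delta$ we recover the known fact \cite{HS,Gour} that $C_\delta f$ solves (\ref{maxent}) for every $h$. The general form of (\ref{sub}) identifies $h'(w)$ and $-\omega_h$ as the variables dual to $f$ and $\delta$.

\section{Accuracy estimation and thermodynamic postprocessing}

Let $f(t)$ be an admissible curve, and fix a relaxation rate $\lambda\ge0$. The choice $\lambda=0$ is the basic one; a small $\lambda>0$ is useful when the defect persists for all time. Define the defect
\begin{equation}\label{defect}
R=\dot f-Jf+\lambda(f-\Pe),
\end{equation}
which has zero integral. Let $r(t)$ be any locally integrable function with $r\ge\|R\|$. We introduce one additional macroscopic variable $\delta$:
\begin{equation}\label{delta}
\dot\delta=r-\lambda\delta,\qquad\delta(0)=\|f(0)-\Psi_0\|+\eta,\qquad\eta>0.
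\end{equation}
At a jump of $f$, the variable $\delta$ increases by $\|f(t+)-f(t-)\|$. The state of the model is
\begin{equation}\label{model}
\Psi(t)=C_{\delta(t)}f(t).
\end{equation}
If the coordinates on the ansatz obey a closed system of equations, then so do these coordinates together with $\delta$.

\medskip\noindent{\bf 1) The error.} The solution of the relaxed equation $\dot\Psi=J\Psi-\lambda(\Psi-\Pe)$ is the probability density
\[
\Psi^\lambda(t)=e^{-\lambda t}T(t,0)\Psi_0+\lambda\int_0^te^{-\lambda(t-s)}T(t,s)\Pe\,ds.
\]
By (\ref{duh}) and Fubini's theorem, $e^{\lambda t}f$ satisfies Duhamel's formula with the source $e^{\lambda t}(R+\lambda\Pe)$. Hence $f-\Psi^\lambda$ is the sum of the initial error, the jumps and the defect, each transported by $e^{-\lambda(t-s)}T(t,s)$. As $T$ is a contraction, comparison with (\ref{delta}) gives
\begin{equation}\label{tube}
\|f(t)-\Psi^\lambda(t)\|\le\delta(t)-\eta e^{-\lambda t}.
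\end{equation}
Since $T(t,s)\Px(s)=\Px(t)$, we also have
\[
\Psi^\lambda(t)-\Px(t)=\lambda\int_0^te^{-\lambda(t-s)}T(t,s)\bigl(\Pe-\Px(s)\bigr)\,ds.
\]
The norm of this difference is at most $\lambda\int_0^tc(t,s)\,ds$. Together with $\|\Psi-f\|\le\delta$ and (\ref{tube}), this proves the estimate (\ref{err}) below.

\medskip\noindent{\bf 2) The levels.} Since $\Psi^\lambda\ge0$, we have $\int(-f)_+\le\|f-\Psi^\lambda\|$. Then (\ref{low}) and (\ref{tube}) give $a_-\ge\min\{1,\eta e^{-\lambda t}\}$.

On a bounded time interval the values of $f$ form a relatively compact subset of $L^1$. So $\int(f-a\Pe)_+\to0$ as $a\to\infty$, uniformly on this interval. Since $\delta\ge\eta e^{-\lambda t}$, the level $a_+$ is bounded there. Thus $\Psi$ is a positive probability density, and $\omega_h$ is locally bounded in time.

\medskip\noindent{\bf 3) The entropies.} Put $\Phi(t)=H_h(\Psi(t))$. Inequality (\ref{sub}) with $g=\Psi(s)$, $\tilde f=f(s)$ and $\tilde\delta=\delta(s)$ gives, for all $s$ and $t$,
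\begin{equation}\label{supp}
\Phi(s)-\Phi(t)\ge\int h'(w(t))\bigl(f(s)-f(t)\bigr)-\omega_h(t)\bigl(\delta(s)-\delta(t)\bigr).
\end{equation}
Using this inequality also with $s$ and $t$ exchanged, we see that $\Phi$ is absolutely continuous between the jumps. At a jump, $\Psi(t-)$ lies within the distance $\delta(t+)$ of $f(t+)$, and so $\Phi(t+)\le\Phi(t-)$.

At almost every $t$ the functions $\Phi$, $f$ and $\delta$ are differentiable. Since (\ref{supp}) holds on both sides of $t$ and is an equality at $s=t$, we obtain
\[
\dot\Phi=\int h'(w)\dot f-\omega_h\dot\delta.
\]
Substitute $\dot f=Jf+R-\lambda(f-\Psi)-\lambda(\Psi-\Pe)$ and (\ref{delta}). By (\ref{sat}) the two terms $\lambda\omega_h\delta$ cancel, and
\[
\dot\Phi=\int h'(w)\,Jf-E_h,
\]
\[
E_h=\left(\omega_hr-\int h'(w)R\right)+\lambda\int h'(w)(\Psi-\Pe).
\]
By (\ref{osc}), the bracket lies between $0$ and $2\omega_hr$. The last integral equals $\int\Pe(h'(w)-h'(1))(w-1)\ge0$, and it is at most $\omega_h$.

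Finally, $h'(w)$ is a function of $u$ to which (\ref{green}) applies. Its gradient vanishes outside the set $a_-<u<a_+$, and on this set $u=w$ and $f=\Psi$. Hence $\int h'(w)Jf=-I_h(\Psi)+W_h(\Psi)$. This completes the proof of the main result.

\medskip\noindent{\bf Theorem 1.} {\it For every admissible curve and every $\lambda\ge0$, the model (\ref{delta}), (\ref{model}) is positive and completely consistent. For each convex $h\in C^2(0,\infty)$ the function $H_h(\Psi(t))$ does not increase at the jumps, is absolutely continuous between them, and satisfies almost everywhere
\begin{equation}\label{bal}
\frac{dH_h}{dt}=-I_h(\Psi)+W_h(\Psi)-E_h,\qquad0\le E_h\le(2r+\lambda)\,\omega_h.
\end{equation}
The error of the model obeys
\begin{equation}\label{err}
\|\Psi(t)-\Px(t)\|\le2\delta(t)+\lambda\int_0^tc(t,s)\,ds.
\end{equation}}

For $\lambda=0$ the number $\delta$ is, up to the arbitrarily small $\eta$, the usual a posteriori bound for the error of $f$. Complete consistency thus costs a factor of two in this bound, in any dimension. Moreover, by (\ref{tube}) the exact solution then satisfies the constraints of (\ref{maxent}). Therefore $H_h(\Psi(t))\le H_h(\Px(t))$: the model gives an upper bound for every entropy of the exact solution.

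\section{Some remarks on the cost of the method}

The thermodynamic projector divides by the tangential component of the entropy gradient. Equation (\ref{delta}) is linear and contains no division. This is why the ansatz may be tangent to the entropy levels and need not contain the equilibrium.

The defect enters only through an upper bound for its norm. In the next section this bound is the square root of a quadratic form in the Galerkin coefficients. The levels $a_\pm$ solve two independent monotone scalar equations, and they are needed only when an observable is evaluated. If the model is coupled to a flow, the stress should be computed from $\Psi$, because $\kappa:\tau(\Psi)$ is the work that appears in (\ref{bal}).

\section{Example: FENE dumbbell and Galerkin approximations of arbitrary order}\label{fene}

Let $\Omega$ be the unit ball, $\Pe\propto(1-|q|^2)^\beta$ with $\beta=b/2>1$, and $v=\kappa(t)q$. In this section the unit of time is chosen so that $D=1$.

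Denote by $(\cdot,\cdot)$ and $\|\cdot\|_*$ the scalar product and the norm of $L^2_*=L^2(\Pe dq)$, and by $H^1_*$ the corresponding Sobolev space. We use the standard facts about these spaces for $b>2$ (see \cite{Mas,KS}):
\begin{itemize}
\item smooth functions, and hence polynomials, are dense in $H^1_*$;
\item the embedding $H^1_*\subset L^2_*$ is compact;
\item multiplication by $(1-|q|^2)^{-1}$ is bounded from $H^1_*$ to $L^2_*$ (Hardy's inequality).
\end{itemize}
For $u=\Psi/\Pe$ the FPE has the variational form
\[
(\dot u,\varphi)+A_t(u,\varphi)=0,\qquad A_t(u,\varphi)=(\nabla u-\kappa(t)q\,u,\nabla\varphi).
\]
For bounded measurable $\kappa$ it is uniquely solvable by Lions' theorem. Testing with $1$ and with the negative part of $u$ shows that mass and positivity are preserved. So the solution operators extend to a family $T(t,s)$ in $L^1$.

The operator $\LL u=J(\Pe u)/\Pe$ is
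\[
\LL u=\nabla\cdot(\nabla u-\kappa qu)-\frac{b\,q\cdot(\nabla u-\kappa qu)}{1-|q|^2}.
\]
It is bounded from $C^2(\overline\Omega)$ to $L^2_*$, since $\beta>1$. Consequently, every curve of unit mass that is piecewise $C^1$ in time with $u(t)\in C^2(\overline\Omega)$ is admissible. Indeed, (\ref{green}) is the divergence theorem, as $\Pe=0$ on $\partial\Omega$. Then $u$ is a variational solution with the source $\dot u-\LL u\in L^2_*$, which gives (\ref{duh}).

Assume now that $\kappa\in C^\infty(\mathbb R)$ is bounded together with each of its derivatives, that $\kappa=0$ for $t\le0$, and that $\Psi_0=\Pe$. The flow may be strong, rotational and unsteady. Let $Q_N$ be the orthogonal projector in $L^2_*$ onto the space $\mathcal P_N$ of polynomials of degree at most $N$. For $0\le\lambda\le1$ we take
\begin{equation}\label{gal}
\begin{gathered}
f=\Pe u_N,\qquad\dot u_N=Q_N\LL u_N-\lambda(u_N-1),\qquad u_N(0)=1,\\
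r=\tfrac12\|(1-Q_N)\LL u_N\|_*.
\end{gathered}
\end{equation}
Here $R=\Pe(Q_N-1)\LL u_N$, so $r\ge\|R\|$ by the Cauchy--Schwarz inequality. We show that $r$ is smaller than any power of $1/N$. In this section the constants do not depend on $t$, $N$ or $\lambda$.

\medskip\noindent{\bf 1) Mixing.} In steps 1 and 2 the flow is any measurable function with $|\kappa|\le K$. (For stationary flows, exponential relaxation is proved in \cite{JLLO}.) Let $\Psi\in\Pe L^2_*$ be a probability density that solves the FPE for $t\ge s$. Testing with $|q|^2$ and integrating by parts gives
\[
\frac{d}{dt}\int\Psi|q|^2=2\int\Psi\left(d+q\cdot\kappa q-\frac{b|q|^2}{1-|q|^2}\right).
\]
So the integral of $\Psi|q|^2/(1-|q|^2)$ over $[s+1,s+2]\times\Omega$ is bounded by a constant. Hence there is $\rho_0<1$, independent of the solution, such that the ball $|q|<\rho_0$ carries at least half of the mass on average over $[s+1,s+2]$.

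On a slightly larger ball the FPE has bounded coefficients. By the parabolic Harnack inequality \cite{AS}, the supremum of $\Psi$ over $[s+1,s+2]\times\{|q|<\rho_0\}$ is at most a constant times the infimum of $\Psi(s+3)$ over $\{|q|<\rho_0\}$. So any two such solutions share a fixed positive mass at the time $s+3$. By density, $c(s+3,s)\le c_0<1$. Since $c$ is submultiplicative,
\begin{equation}\label{mix}
c(t,s)\le Ce^{-\gamma(t-s)},\qquad\gamma>0.
\end{equation}

\medskip\noindent{\bf 2) Stability.} Consider the problem
\begin{equation}\label{aux}
(\dot e,\varphi)+A_t(e,\varphi)+\lambda(e,\varphi)=(F,\nabla\varphi),\qquad(e,1)=0,
\end{equation}
with $e$ and $\varphi$ either both in $H^1_*$ or both in $\mathcal P_N$. The choice $\varphi=e$ gives
\begin{equation}\label{energy}
\frac{d}{dt}\|e\|_*^2+\|\nabla e\|_*^2\le2K^2\|e\|_*^2+2\|F\|_*^2.
\end{equation}
First let $F=0$ and $\lambda=0$. By the compact embedding, $\|e\|_*^2\le\theta\|\nabla e\|_*^2+C_\theta\|\Pe e\|^2$ for every $\theta>0$. Hence $\frac{d}{dt}\|e\|_*^2\le-\|e\|_*^2+C\|\Pe e\|^2$. For the problem in $H^1_*$, this and (\ref{mix}) give $\|e(t)\|_*\le Ce^{-\gamma(t-s)}\|e(s)\|_*$, with a smaller $\gamma$ if necessary.

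We claim that there are $t_0$ and $N_0$ such that $\|e(s+t_0)\|_*\le\frac12\|e(s)\|_*$ in $\mathcal P_N$ for all $N\ge N_0$. Fix $t_0>1$ and suppose that no such $N_0$ exists. After a shift of time, there are $N_j\to\infty$, flows $\kappa_j$ and solutions $e_j$ with $\|e_j(0)\|_*=1$ and $\|e_j(t_0)\|_*>\frac12$.

By (\ref{energy}) the $e_j$ are bounded in $L^\infty(0,t_0;L^2_*)$ and in $L^2(0,t_0;H^1_*)$. For each polynomial $\varphi$ the functions $(e_j,\varphi)$ are equicontinuous. By the compact embedding, the norm of $1-Q_M:H^1_*\to L^2_*$ tends to zero as $M\to\infty$. So a subsequence converges strongly in $L^2(0,t_0;L^2_*)$, while $\kappa_j$ converges in the weak-$*$ sense. The limit $e$ solves the problem in $H^1_*$ for the limit flow, with $\|e(0)\|_*\le1$. By (\ref{energy}),
\[
\tfrac14\le\limsup_j\|e_j(t_0)\|_*^2\le C\int_{t_0-1}^{t_0}\|e\|_*^2\,dt\le C'e^{-2\gamma t_0},
\]
where $C'$ does not depend on $t_0$. This is false for large $t_0$, which proves the claim.

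A positive $\lambda$ only multiplies the solutions by $e^{-\lambda(t-s)}$. For $F\ne0$ we cut the time axis into unit intervals, estimate the response to $F$ on each of them by (\ref{energy}), and sum a geometric series. Thus every solution of (\ref{aux}) that starts from zero, in $H^1_*$ or in $\mathcal P_N$ with $N\ge N_0$, satisfies
\begin{equation}\label{stab}
\sup_t\|e\|_*\le C\sup_t\|F\|_*.
\end{equation}

\medskip\noindent{\bf 3) Smoothness.} Let $u=\Psi^\lambda/\Pe$, with $u=1$ for $t\le0$. We prove that each derivative of $u$ is bounded on $\mathbb R\times\Omega$. General regularity results for such weights are available \cite{AFV}; the symmetry of the ball allows a short direct proof with the required uniformity.

Take $K=\sup|\kappa|+1$. For $F$ vanishing when $t\le-1$, let $\mathcal S F$ be the solution of (\ref{aux}) in $H^1_*$ that vanishes when $t\le-1$. Then $u-1=\mathcal S[\kappa q]$. For a perturbed flow $\kappa+\kappa_1$, with $\kappa_1=0$ for $t\le-1$, the function $e=u-1$ solves
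\[
e=\mathcal S[(\kappa+\kappa_1)q+\kappa_1q\,e].
\]
By (\ref{stab}) and the Neumann series, $e\in L^\infty(\mathbb R;L^2_*)$ is an analytic function of small $\kappa_1\in L^\infty$.

For a rotation $O$ and $|s|<1$, the function $u(t+s,Oq)$ is the solution for the flow $O^{-1}\kappa(t+s)O$. This flow depends smoothly on $(s,O)$ in $L^\infty$. Therefore
\begin{equation}\label{tang}
\sup_t\|Zu\|_*\le C_Z
\end{equation}
for every product $Z$ of the operators $\partial_t$ and $q_i\partial_j-q_j\partial_i$, including the empty product. Interior parabolic estimates now give the required bounds on compact subsets of $\Omega$.

Near the boundary write $q=\rho\nu$ with $|\nu|=1$ and $\frac12\le\rho<1$. Put $\mu=\rho^{d-1}(1-\rho^2)^\beta$ and $\bar\kappa=\nu\cdot\kappa\nu$. The equation for $u$ becomes
\[
\partial_\rho\bigl[\mu(\partial_\rho u-\rho\bar\kappa u)\bigr]=\mu g,
\]
\[
g=\partial_tu+\lambda(u-1)-\rho^{-2}\Delta_\nu u+{\rm div}_\nu\bigl((\kappa\nu-\bar\kappa\nu)u\bigr).
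\]
Each $Zg$ is a combination, with smooth bounded coefficients, of $1$ and of functions $Z'u$. By (\ref{tang}) and the Sobolev embedding on the sphere, $\int_{1/2}^1\mu\sup_\nu|Zg|^2d\rho\le C_Z$.

It follows that the expression in square brackets has a limit at $\rho=1$. This limit is zero for almost all $(t,\nu)$, because $u\in H^1_*$ and $1/\mu$ is not integrable. Hence
\begin{equation}\label{rad}
\partial_\rho\bigl(e^{-\rho^2\bar\kappa/2}u\bigr)=-\frac{e^{-\rho^2\bar\kappa/2}}{\mu(\rho)}\int_\rho^1\mu g\,d\rho'.
\end{equation}

Let $y=1-\rho$, and apply $Z$ to (\ref{rad}). By the Cauchy--Schwarz inequality the right-hand side is $O(y^{-(\beta-1)/2})$. Integration from $\rho=\frac12$ gives $Zu=O(y^{-(\beta-1)/2})$ for all $Z$.

If $Zu=O(y^{-p})$ for all $Z$, where $0\le p\le(\beta-1)/2$, then the right-hand side is $O(y^{1-p})$. So $Zu=O(y^{-\max\{p-1,0\}})$ for all $Z$. After finitely many repetitions all $Zu$ are bounded.

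Finally, write $\mu=y^\beta\mu_0$, where $\mu_0$ is smooth and positive. Then
\[
\frac1{\mu(\rho)}\int_\rho^1\mu g\,d\rho'=\frac{y}{\mu_0(\rho)}\int_0^1s^\beta(\mu_0g)(1-sy)\,ds.
\]
So if all $Zu$ have $j$ bounded derivatives in $\rho$, then by (\ref{rad}) they have $j+1$. Induction on $j$ finishes the proof of smoothness.

\medskip\noindent{\bf 4) The defect.} Polynomials $p\in\mathcal P_N$ on the unit ball satisfy $\sup|\nabla p|\le N^2\sup|p|$ \cite{Kellogg}. Hence $|p|\ge\frac12\sup|p|$ on a subset of $\Pe$-measure at least $cN^{-2(d+\beta)}$, and
\begin{equation}\label{inv}
\|p\|_{C^2}\le CN^{d+\beta+4}\|p\|_*.
\end{equation}
A smooth function $\varphi$ on $\overline\Omega$ is approximated in $C^2$ by polynomials faster than any power of $1/N$: extend it to a cube and truncate its Chebyshev series. By (\ref{inv}), the same is true for the approximations $Q_N\varphi$. For each power, the constant depends on finitely many derivatives of $\varphi$.

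The function $e=u_N-Q_Nu$ starts from zero and solves (\ref{aux}) in $\mathcal P_N$ with
\[
F=\nabla(u-Q_Nu)-\kappa q\,(u-Q_Nu).
\]
Step 3, (\ref{stab}) and (\ref{inv}) give $\sup_t\|u_N-u\|_{C^2}\le C_mN^{-m}$ for every $m$ and all $N\ge N_0$. The function $\LL u=\partial_tu+\lambda(u-1)$ is smooth up to the boundary. Therefore
\[
2r\le\|\LL(u_N-u)\|_*+\|(1-Q_N)\LL u\|_*\le C_mN^{-m}.
\]

Choose $\lambda=\eta=N^{-k}$ and $m=2k$. Then $\delta\le\eta+\sup r/\lambda\le CN^{-k}$. By (\ref{mix}), the last term of (\ref{err}) is also at most $CN^{-k}$.

For the stress, note that $\nabla U\otimes q\in L^2_*$, and that $w\le\sup u_N$ and $\Px/\Pe$ are uniformly bounded. So the error of the stress is at most $C\|w-\Px/\Pe\|_*\le C\|\Psi-\Px\|^{1/2}$. With Theorem~1, this yields the following result.

\medskip\noindent{\bf Theorem 2.} {\it Let $b>2$ and $\Psi_0=\Pe$. Let $\kappa\in C^\infty(\mathbb R)$ be bounded together with each of its derivatives and vanish for $t\le0$. Fix $k>0$, and put $\lambda=\eta=N^{-k}$. Then the model (\ref{gal}), (\ref{delta}), (\ref{model}) is positive and completely consistent for every $N\ge1$. There are $C$ and $N_0$, depending on $k$, $b$, $d$ and $\kappa$, such that for $N\ge N_0$
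\[
\sup_{t\ge0}\|\Psi-\Px\|\le CN^{-k},\qquad\sup_{t\ge0}|\tau(\Psi)-\tau(\Px)|\le CN^{-k/2}.
\]}

\section{Example: dissociation of the Gaussian peak and the coil--stretch transition}

The constants of Theorem~2 depend on $b$. For long molecules the distribution has narrow moving peaks, and the multi-peak ansatz of \cite{GGK,GK04} is the natural one.

Sums of locally linearized Gaussians, and their splitting, are standard in filtering \cite{AlS,KL}; for a recent Gaussian scheme for the FPE see \cite{Bach}. Their error in total variation was estimated through Duhamel's formula in \cite{HRR}. The division of the escape from an unstable point into a linear and a deterministic stage is Suzuki's \cite{Suzuki}. We combine these ideas with Theorem~1.

Take the relaxation time of the spring as the unit of time, so that $D=\eps=1/b$ and
\[
J\Psi=\eps\Delta\Psi-\nabla\cdot(B\Psi),\qquad B(q)=\kappa q-\frac{q}{1-|q|^2}.
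\]
Let $\Psi_0=\Pe$ and $\lambda=0$. Let $\kappa={\rm diag}(\kappa_1,\dots,\kappa_d)$ be constant, with $\kappa_1>1$ and $\kappa_i<1$ for $i\ge2$. This covers uniaxial and planar elongation above the threshold. In this section the constants depend only on $\kappa$ and $d$.

On the first axis the drift is
\[
B_1(x)=\frac{\kappa_1x(x_*^2-x^2)}{1-x^2},\qquad x_*=(1-1/\kappa_1)^{1/2}.
\]
For $0\le x\le x_*$ it is bounded above and below by positive multiples of $x(x_*-x)$.

\medskip\noindent{\bf 1) One peak.} Let $G$ be the Gaussian density with the center $me_1$, $|m|\le x_*$, and with the variances $\sigma_i^2$ along the axes. We let these parameters obey
\begin{equation}\label{peak}
\begin{gathered}
\dot m=B_1(m),\qquad\frac{d\sigma_1^2}{dt}=2B_1'(m)\sigma_1^2+2\eps,\\
\frac{d\sigma_i^2}{dt}=2\left(\kappa_i-\frac1{1-m^2}\right)\sigma_i^2+2\eps\qquad(i\ge2).
\end{gathered}
\end{equation}
Then $G$ solves the FPE with $B$ replaced by its linearization $B^{\rm lin}$ at the center. If the variances start from $\eps$, they keep the bounds $\sigma_1^2\ge c\eps$ and $c\eps\le\sigma_i^2\le C\eps$ for $i\ge2$.

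To confine the peak to $\Omega$, fix a function $\chi\in C_c^\infty(\Omega)$ with $0\le\chi\le1$ that equals $1$ near the segment $[-x_*,x_*]e_1$. Put
\[
XG=\chi G+\ell\,\Pe,\qquad\ell=\int_{\mathbb R^d}(1-\chi)G.
\]
The linear map $X$ does not increase total variation, and the curve $XG$ is admissible. Its defect is $R=R_0+\dot\ell\,\Pe-\ell J\Pe$, where, with $Y=B-B^{\rm lin}$,
\[
R_0=\partial_t(\chi G)-J(\chi G)=\chi\nabla\cdot(YG)+(B\cdot\nabla\chi-\eps\Delta\chi)G-2\eps\nabla\chi\cdot\nabla G.
\]

Let $\xi=q-me_1$. On the support of $\chi$ we have $|\nabla\cdot Y|\le C|\xi|$, $|Y_1|\le C|\xi|^2$, and $|Y_i|\le C|\xi_i||\xi|$ for $i\ge2$. Where $\chi\ne1$ we have $|\xi|\ge c$. Since $\partial_iG=-\xi_iG/\sigma_i^2$, it follows that
\[
|R_0|\le CG\left(|\xi|+\frac{|\xi|^3}{\sigma_1^2}+\sum_{i\ge2}\frac{\xi_i^2|\xi|}{\sigma_i^2}\right).
\]
Hence $\|R_0\|\le C\sigma_1$. Also $\dot\ell=-\int R_0$ and $\ell\le C\sigma_1$. Moreover, $\|J\Pe\|\le C$, because $\int|q||\nabla\Pe|=d$. Therefore
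\begin{equation}\label{one}
\|R\|\le C\sigma_1.
\end{equation}
For a mixture of peaks with constant weights, these bounds add with the same weights. We use $r=\|R\|$ and $\eta=\eps$ in (\ref{delta}).

\medskip\noindent{\bf 2) The coil.} Fix an even number $N\ge6$, and define $M\ge2$ by $N=4M\ln M$. Start from $f=XG$ with $m=0$ and $\sigma_i^2=\eps$.

For this $G$ we have $\Pe\propto Ge^{-\phi}$, where $\phi\ge0$, and $\phi\le Cb|q|^4$ for $|q|\le\frac12$. So $\|G-\Pe\|\le\int G(1-e^{-\phi})\le C\eps$. As $\ell\le C\eps$ at $t=0$, we get $\delta(0)\le C\eps$.

Keep this single peak until the moment $t_1$ at which $\sigma_1=M\sqrt\eps$. Since $\dot\sigma_1\ge(\kappa_1-1)\sigma_1$, estimate (\ref{one}) shows that $\delta$ grows by at most $CM\sqrt\eps$ during this stage.

\medskip\noindent{\bf 3) Dissociation.} Let $g_s$ be the centered Gaussian density on the line with variance $s$. Put
\[
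s=(M^2-1)\eps,\qquad l=(\eps/\ln M)^{1/2},\qquad m_j=(j+\tfrac12)\,l\quad(j\in\mathbb Z).
\]
Completing the square gives
\[
g_s(m_j)\,g_\eps(x-m_j)=g_{M^2\eps}(x)\,g_{s'}(m_j-z),
\]
where $z=(1-M^{-2})x$ and $s'=(1-M^{-2})\eps\ge\eps/2$. By Poisson's summation formula, uniformly in $z$,
\[
l\sum_jg_{s'}(m_j-z)=1+O\bigl(e^{-2\pi^2s'/l^2}\bigr)=1+O(1/M).
\]
So $\sum_jl\,g_s(m_j)\,g_\eps(x-m_j)=g_{M^2\eps}(x)\,(1+O(1/M))$.

Retain the $N$ nodes nearest to the origin. The sum of the omitted weights $l\,g_s(m_j)$ is at most $2\exp(-(N-1)^2l^2/8s)\le2/M$. Normalize the retained weights and call them $p_j$. They are positive and symmetric, and $p_j\le Cl/(M\sqrt\eps)$.

At the moment $t_1$, replace the peak by these $N$ peaks, with the centers $m_je_1$, with $\sigma_1^2=\eps$, and with the transverse variances unchanged. The jump of $\delta$ is at most $C/M$. If $b\ge CN^2$, all the centers satisfy $|m_j|\le x_*/2$.

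\medskip\noindent{\bf 4) Stretching.} Each peak now moves by (\ref{peak}) with its weight fixed. By symmetry we may consider $m_j>0$. Integration of (\ref{peak}) gives
\[
\sigma_1^2=\eps B_1(m)^2\left(\frac1{B_1(m_j)^2}+2\int_{m_j}^m\frac{dx}{B_1(x)^3}\right)\le C\eps\left(1+\frac{B_1(m)^2}{m_j^2}\right).
\]
Here we bounded the integral by $C(m_j^{-2}+(x_*-m)^{-2})$. Since $\int B_1(m)\,dt\le x_*$, we obtain
\[
\int_{t_1}^t\sigma_1\,dt'\le C\sqrt\eps\left(t-t_1+\frac1{|m_j|}\right).
\]
The weighted sum of the last terms is
\[
\sum_j\frac{p_j\sqrt\eps}{|m_j|}\le\frac CM\sum_j\frac1{|j+\frac12|}\le\frac{C\ln N}M\le\frac{C\ln^2N}N.
\]
So during this stage $\delta$ grows by at most $C(N^{-1}\ln^2N+(t-t_1)\sqrt\eps)$.

\medskip\noindent{\bf 5) Merging.} Initially $|m_j|\ge c\eps$, and for $m>0$ we have $\dot m\ge cm(x_*-m)$. So after a time of order $\ln b$ all the centers are within $\eps$ of $\pm x_*e_1$. Near these points the coefficients of the variance equations in (\ref{peak}) are negative. The ratios $\sigma_i^2/\eps$ are bounded by a power of $b$. Hence, after a further time of order $\ln b$, the covariances equal $\Sigma_*=-\eps(\nabla B(x_*e_1))^{-1}$ up to a relative error $O(\eps)$.

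Thus at $t_2=t_1+C\ln b$ the function $f$ is within $C\sqrt\eps$ of the half-sum of the two Gaussians with the centers $\pm x_*e_1$ and the covariance $\Sigma_*$.

The steady state of the FPE is explicit:
\[
\Psi^\infty\propto e^{-V/\eps},\qquad V=-\tfrac12\ln(1-|q|^2)-\tfrac12q\cdot\kappa q,\qquad B=-\nabla V.
\]
The potential $V$ has exactly two minima, $\pm x_*e_1$, and they are nondegenerate. By Laplace's method, $\Psi^\infty$ is also within $C\sqrt\eps$ of the same half-sum.

At the moment $t_2$ we merge the peaks, that is, we replace $f$ by the two-peak state $\Psi^\infty$. The jump of $\delta$ is at most $C\sqrt\eps$, and afterwards the defect is zero. We add the contributions of steps 2--5, use $M\le N$, and apply Theorem~1.

\medskip\noindent{\bf Theorem 3.} {\it Let $\Psi_0=\Pe$, and let $\kappa$ be constant and diagonal, with $\kappa_1>1>\kappa_i$ for $i\ge2$. There is a constant $C=C(\kappa,d)$ with the following property. For every even $N\ge6$ and every $b\ge CN^2$, the $N$-peak model described above, with the postprocessing (\ref{delta}), (\ref{model}), is positive and completely consistent, and
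\[
\sup_{t\ge0}\|\Psi(t)-\Px(t)\|\le C\left(\frac{\ln^2N}{N}+\frac{N+\ln b}{\sqrt b}\right).
\]}

For a given accuracy, one fixed number of peaks therefore serves all sufficiently long molecules. It describes the coil, its dissociation, and the arrival at the stretched state.

\section{Conclusion}

For the Fokker--Planck equation, thermodynamic consistency does not require a choice of entropy, a transversal ansatz, or a low order of approximation. One additional variable, the accumulated invariance defect, makes any admissible ansatz positive and consistent with all convex entropies. The same variable bounds the error. For the FENE dumbbell this meets the three requirements of the Introduction with proofs, for polynomial closures in smooth flows and for multi-peak closures of long molecules in elongation.

There is a price. The model leaves the original ansatz by a distance of at most $\delta$. It produces more entropy than the FPE, by the amount bounded in (\ref{bal}), whereas the thermodynamic projector keeps the production of its one entropy exactly. When the defect persists for all time, balancing $r/\lambda$ against $\lambda$ gives a uniform error of order $\sqrt r$ rather than $r$.

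The rates in Theorems 2 and 3 are not claimed to be optimal. Mean-field equations such as FENE-P are not treated. Theorem~1 holds in any dimension and so covers admissible closures for bead--spring chains. An analogue of Theorem~3 for chains with several unstable directions, as needed for the theory of molecular individualism, is left open.

\begin{thebibliography}{99}

\bibitem{GGK} Gorban, A. N., Gorban, P. A., Karlin, I. V., Legendre integrators, post-processing and quasiequilibrium, J. Non-Newtonian Fluid Mech. {\bf 120} (2004), 149--167.

\bibitem{Jaynes} Jaynes, E. T., Information theory and statistical mechanics, Phys. Rev. {\bf 106} (1957), 620--630.

\bibitem{IKO} Ilg, P., Karlin, I. V., \"Ottinger, H. C., Canonical distribution functions in polymer dynamics: I. Dilute solutions of flexible polymers, Physica A {\bf 315} (2002), 367--385.

\bibitem{Cs} Csisz\'ar, I., Eine informationstheoretische Ungleichung und ihre Anwendung auf den Beweis der Ergodizit\"at von Markoffschen Ketten, Magyar Tud. Akad. Mat. Kutat\'o Int. K\"ozl. {\bf 8} (1963), 85--108.

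\bibitem{Mo} Morimoto, T., Markov processes and the $H$-theorem, J. Phys. Soc. Japan {\bf 18} (1963), 328--331.

\bibitem{GGJ} Gorban, A. N., Gorban, P. A., Judge, G., Entropy: the Markov ordering approach, Entropy {\bf 12} (2010), 1145--1193.

\bibitem{Maxallent} Gorban, A. N., Maxallent: maximizers of all entropies and uncertainty of uncertainty, Comput. Math. Appl. {\bf 65} (2013), 1438--1456.

\bibitem{GK92} Gorban, A. N., Karlin, I. V., Thermodynamic parameterization, Physica A {\bf 190} (1992), 393--404.

\bibitem{GK04} Gorban, A. N., Karlin, I. V., Uniqueness of thermodynamic projector and kinetic basis of molecular individualism, Physica A {\bf 336} (2004), 391--432.

\bibitem{Huber} Huber, P. J., A robust version of the probability ratio test, Ann. Math. Statist. {\bf 36} (1965), 1753--1758.

\bibitem{HS} Huber, P. J., Strassen, V., Minimax tests and the Neyman--Pearson lemma for capacities, Ann. Statist. {\bf 1} (1973), 251--263.

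\bibitem{HOS} Horodecki, M., Oppenheim, J., Sparaciari, C., Approximate majorization, arXiv:1706.05264.

\bibitem{MNW} van der Meer, R., Ng, N. H. Y., Wehner, S., Smoothed generalized free energies for thermodynamics, Phys. Rev. A {\bf 96} (2017), 062135.

\bibitem{Gour} Gour, G., Optimal universal bounds for quantum divergences, arXiv:2603.09885.

\bibitem{BGK} Bhatnagar, P. L., Gross, E. P., Krook, M., A model for collision processes in gases, Phys. Rev. {\bf 94} (1954), 511--525.

\bibitem{ZS} Zhang, X., Shu, C.-W., On maximum-principle-satisfying high order schemes for scalar conservation laws, J. Comput. Phys. {\bf 229} (2010), 3091--3120.

\bibitem{Abgrall} Abgrall, R., A general framework to construct schemes satisfying additional conservation relations, J. Comput. Phys. {\bf 372} (2018), 640--666.

\bibitem{CWY} Cao, H., Wu, K., Yuan, C., Fully discrete multi-entropy stability of high-order schemes for compressible MHD: a weak-to-strong framework, arXiv:2609.26791.

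\bibitem{LGZ} Liu, C., Gao, Y., Zhang, X., Structure preserving schemes for Fokker--Planck equations of irreversible processes, arXiv:2210.16628.

\bibitem{LY} Liu, H., Yu, H., An entropy satisfying conservative method for the Fokker--Planck equation of the finitely extensible nonlinear elastic dumbbell model, SIAM J. Numer. Anal. {\bf 50} (2012), 1207--1239.

\bibitem{KS} Knezevic, D. J., S\"uli, E., Spectral Galerkin approximation of Fokker--Planck equations with unbounded drift, ESAIM: M2AN {\bf 43} (2009), 445--485.

\bibitem{SY} Shen, J., Yu, H., On the approximation of the Fokker--Planck equation of the finitely extensible nonlinear elastic dumbbell model I, SIAM J. Numer. Anal. {\bf 50} (2012), 1136--1161.

\bibitem{FSY} Feng, R., Shen, J., Yu, H., Fast Jacobi spectral methods and closure approximations for the homogeneous FENE model of complex fluids, arXiv:2602.07752.

\bibitem{Mas} Masmoudi, N., Well-posedness for the FENE dumbbell model of polymeric flows, Comm. Pure Appl. Math. {\bf 61} (2008), 1685--1714.

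\bibitem{JLLO} Jourdain, B., Le Bris, C., Leli\`evre, T., Otto, F., Long-time asymptotics of a multiscale model for polymeric fluid flows, Arch. Ration. Mech. Anal. {\bf 181} (2006), 97--148.

\bibitem{AS} Aronson, D. G., Serrin, J., Local behavior of solutions of quasilinear parabolic equations, Arch. Ration. Mech. Anal. {\bf 25} (1967), 81--122.

\bibitem{AFV} Audrito, A., Fioravanti, G., Vita, S., Higher order Schauder estimates for degenerate or singular parabolic equations, Rev. Mat. Iberoam. (2025).

\bibitem{Kellogg} Kellogg, O. D., On bounded polynomials in several variables, Math. Z. {\bf 27} (1928), 55--64.

\bibitem{AlS} Alspach, D. L., Sorenson, H. W., Nonlinear Bayesian estimation using Gaussian sum approximations, IEEE Trans. Automat. Control {\bf 17} (1972), 439--448.

\bibitem{KL} Kulik, J., LeGrand, K. A., Nonlinearity and uncertainty informed moment-matching Gaussian mixture splitting, arXiv:2412.00343.

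\bibitem{Bach} Bachmayr, M., Jin, T., Lombardi, D., Mula, O., Zorkot, A., An adaptive Gaussian splitting scheme for linear Fokker--Planck equations, arXiv:2611.20743.

\bibitem{HRR} Hern\'andez, F., Ranard, D., Riedel, C. J., Classical correspondence beyond the Ehrenfest time for open quantum systems with general Lindbladians, arXiv:2307.05326.

\bibitem{Suzuki} Suzuki, M., Scaling theory of transient phenomena near the instability point, J. Stat. Phys. {\bf 16} (1977), 11--32.

\end{thebibliography}
\end{document}
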